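\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Extending Generating Families over Lagrangian Cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Li proved that a generating family linear at infinity on the negative end of an embedded exact Lagrangian cobordism extends stably over the cobordism exactly when its null homotopy of the Gauss map does. We give a simpler proof. The extra sheets produced by doubling can be kept away from the negative end, and the cobordism can be slid past them. The required family is then obtained by restricting to a part of the base. The argument also applies to families that are not linear at infinity.
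\end{abstract}

\maketitle

\section{Introduction}

Generating families turn questions about Lagrangian and Legendrian submanifolds into finite dimensional Morse theory. Sabloff--Traynor \cite{ST} and Bourgeois--Sabloff--Traynor \cite{BST} applied them to those Lagrangian cobordisms that carry a generating family compatible with the two ends. Li showed that, once a family is given at the negative end, the existence of such a compatible family is a question of homotopy theory. The purpose of this note is to give a simpler proof of his theorem.

\begin{theorem}[Li \cite{Li}]\label{thm:main}
Let $L\subset J^1M\times\bR_{>0}\cong T^*(M\times\bR_{>0})$ be an embedded exact Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$, and let $f_-$ be a generating family linear at infinity for $\Lambda_-$. The following are equivalent.
\begin{enumerate}
\item Up to stabilization, $f_-$ extends to a generating family linear at infinity for $L$.
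\item The stable Gauss map $G\colon L\to U/O$ has a null homotopy extending the one that $f_-$ determines on $\Lambda_-$.
\end{enumerate}
If they hold, then $\Lambda_+$ has a generating family linear at infinity.
\end{theorem}

Condition (2) always holds for a concordance. For a filling, where one may take $f_-(x,u)=u$, it says that $G$ is null homotopic. This gives the two corollaries stated in \cite{Li}.

We now fix the meaning of the terms. The manifold $M$ need not be compact.

\begin{definition}
For a function $f(b,u)$ on $B\times\bR^k$, put $\Sigma_f=\{\partial_uf=0\}$ and $j_f(b,u)=(b,\partial_bf,f)\in J^1B$. If $0$ is a regular value of $\partial_uf$, then $f$ is a \emph{generating family} for the Legendrian immersion $j_f|_{\Sigma_f}$. A \emph{stabilization} of $f$ is $\overline f=f+Q$, where $Q$ is a nondegenerate quadratic form in new fiber variables.

The function $f$ is \emph{linear at infinity} if it equals a nonzero linear form $A_b(u)$ outside a closed set that is proper over $B$. More generally, $f$ is \emph{Palais--Smale} if, over each compact subset of $B$, the norm $|\partial_uf|$ has a positive lower bound for large $|u|$.
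\end{definition}

The Palais--Smale condition survives stabilizations and compactly supported perturbations. A stabilization of a family linear at infinity becomes linear at infinity after a fiberwise isotopy that is the identity near the critical locus (Lemma \ref{lem:linear}). In Theorem \ref{thm:main} the result is again called a stabilization, as is customary \cite{ST,Li}.

\begin{definition}
As in \cite{Li}, the Legendrians $\Lambda_\pm$ are closed, and we identify $L$ with its Legendrian lift to $J^1(M\times\bR_{>0})$. This lift has no Reeb chords and is proper over $\bR_{>0}$. For some $s_-<s_+$ and constants $w_\pm$, it equals
$$\{(x,s,s\xi,t,st+w_\pm)\mid (x,\xi,t)\in\Lambda_\pm\}$$
over $s<s_-$ and $s>s_+$, with the corresponding signs. A generating family $F$ for $L$ \emph{extends} $f_-$ if $F=sf_-+w_-$ for small $s$, and $F=sf_++w_+$ for large $s$ and some generating family $f_+$ of $\Lambda_+$.
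\end{definition}

Fix a smooth function $w_0(s)$ equal to $w_-$ for $s\le s_-$ and to $w_+$ for $s\ge s_+$. Linearity at infinity of an extension $F$ refers to $F-w_0$. The term $w_0$ is imposed by the ends, and a translation of the fibers removes it at infinity.

Next we describe the null homotopy. Let $E$ be a vector bundle. A \emph{generating form} is a fiberwise quadratic form $q(e,u)$ on $E\oplus\bR^k$ such that the linear map $\partial_uq$ is onto. The map $(e,u)\mapsto(e,\partial_eq)$ then identifies $\ker\partial_uq$ with a Lagrangian subbundle of $E\oplus E^*$, which $q$ is said to generate.

For a Legendrian $\Lambda\subset J^1B$ with projection $\pi\colon\Lambda\to B$, take $E=\pi^*TB$. A Levi-Civita connection makes $T\Lambda$ a Lagrangian subbundle of $E\oplus E^*$, and $G$ measures its stable difference from $E$ (see \cite[Section 2.1]{ACGK}). Thus a null homotopy of $G$ is represented, for large $k$, by a homotopy of Lagrangian subbundles of $(E\oplus E^*)\oplus\bC^k$ from $E\oplus\bR^k$ to $T\Lambda\oplus i\bR^k$. One increases $k$ by adding a line that turns from $\bR$ to $i\bR$.

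\begin{definition}\label{def:null}
Let $f$ generate $\Lambda$. Its Hessian $q=\frac12\nabla^2f$ along $\Sigma_f$ is a generating form for $T\Lambda$. The \emph{null homotopy determined by $f$} is
$$\gamma_\tau=\begin{cases}
\{(e,\tau\partial_eq,\ u+i\tau\partial_uq)\}, & 0\le\tau\le1,\\
\{(e,\partial_eq,\ (2-\tau)u+i\zeta)\mid \partial_uq=(2-\tau)\zeta\}, & 1\le\tau\le2.
\end{cases}$$
\end{definition}

The first half runs through graphs to the graph of $dq$, and the second half deforms this graph to its stabilized reduction. Stabilizing $f$ adds to $\gamma$ a path that is independent of the point of $\Lambda$. This changes the null homotopy by a fixed loop in $U/O$, so it does not affect condition (2).

Our proof keeps track of the family at infinity exactly. It gives the following statement, which covers for instance families quadratic at infinity. A generalization beyond the linear case was anticipated in the introduction of \cite{Li}.

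\begin{theorem}\label{thm:PS}
Let $L$ be as above, and let $f_-$ be a Palais--Smale generating family for $\Lambda_-$ satisfying (2). Then some stabilization $\overline f_-$ extends to a generating family for $L$ of the form
$$F(x,s,u)=s\big(\overline f_-(x,u)+\eta(x,s,u)+a(s)\big)+w_0(s),$$
where $\eta$ vanishes for $(x,u)$ outside a compact set.
\end{theorem}

Li's proof, the only earlier one that we know in the literature, starts from the classification of germs of generating families by Giroux \cite{Giroux} and Latour \cite{Latour}. It applies the doubling trick of Abouzaid--Courte--Guillermou--Kragh \cite{ACGK}, which originates in Guillermou's work on sheaves \cite{Gui}, to generate two parallel copies of all of $L$. It then separates the copies by homotopy lifting. One copy must still be extracted, and this occupies \cite[Section 2.5]{Li}. There one passes to a sublevel set, proves that it is a fiber bundle, identifies the fiber and trivializes the bundle by Morse theory. One then restores linearity at infinity, and recovers $f_-$ and the conical ends by the parametric Morse lemma.

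We avoid the extraction altogether, because we never double the negative end. The single formula \eqref{eq:double} equals $\overline f_-+v^2$ near that end, and it generates $L$ together with some extra sheets $J$. These are born along the way, and a sign condition keeps them out of a corridor through which $L$ can be slid toward the negative end. After homotopy lifting we discard the part of the base over which $J$ lies. The fibers are never cut.

The other ideas are borrowed. A shallow cubic is used to remove unwanted critical points in \cite[Section 3.2]{ACGK}. Sliding the cobordism toward its negative end, and undoing this by a change of coordinates, is how the two copies are separated in \cite[Section 2.4]{Li}. Proposition \ref{prop:germ} is a relative form of the Giroux--Latour theorem, with germs viewed as in \cite[Section 2.2]{CS}. We prove it directly, by the linear algebra of \cite{Giroux} and \cite[Section 2.2]{ACGK}, so that neither Latour's classification nor Bott periodicity is needed. The only theorem on generating families that we import is the classical homotopy lifting property, which \cite{Li} also uses. Its proof is recalled in Appendix \ref{app} for the reader's convenience.

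\section{Proof of the Theorem}

\subsection{Cylindrical coordinates}
Choose an increasing diffeomorphism $s\colon\bR\to\bR_{>0}$ with $s(2)<s_-$ and $s(3)>s_+$. The substitution
\begin{equation}\label{eq:subst}
F(x,s(r),u)=s(r)\,g(x,r,u)+w_0(s(r))
\end{equation}
induces a contactomorphism $J^1(M\times\bR_{>0})\cong J^1(M\times\bR)$ and matches generating families on the two sides. We work on the second side, with coordinates $(x,r,\xi,\rho,z)$, where $\rho$ is dual to $r$. Now $L$ is the cylinder $\Lambda_-\times\{\rho=0\}$ over $r\le2$ and the cylinder $\Lambda_+\times\{\rho=0\}$ over $r\ge3$. Over $r\le 2$ it is generated by $f_-$, regarded as independent of $r$. Condition (2) is unaffected, since the substitutions $F\mapsto s^{-\tau}(F-\tau w_0)$, $0\le\tau\le1$, deform one picture into the other.

For a function $a(r)$, let $T_a$ be the contactomorphism that adds $a(r)$ to $z$ and $a'(r)$ to $\rho$. Put $\phi(r)=1/s(r)$. Adding a constant $c$ to $F$ adds $c\phi$ to $g$. As the Lagrangian is embedded, we have
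\begin{equation}\label{eq:emb}
\phi'<0,\qquad T_{c\phi}(L)\cap T_{c'\phi}(L)=\varnothing\quad\text{for }c\ne c'.
\end{equation}

\begin{lemma}\label{lem:freeze}
Let $g$ generate $L$ over $r<4$. Let $\nu\colon\bR\to(-\infty,4)$ be smooth, nondecreasing, and equal to the identity near $[2,3]$. Then $g(x,\nu(r),u)$ generates all of $L$.
\end{lemma}

\begin{proof}
Over $r\notin[2,3]$, the function $r$ is a submersion on $L$. So a family generates $L$ there if and only if each slice $r=\mathrm{const}$ is a generating family for $\Lambda_\pm$ and the $r$-derivative vanishes on the critical locus. Both properties survive the substitution.
\end{proof}

Thus only a bounded part of the positive end matters. From now on $B=M\times(-\infty,9]$, and we work with the part of $L$ over $B$.

\subsection{Germs of generating families}
We first turn condition (2) into a function whose critical locus contains a copy of $L$. We need the linear version of homotopy lifting.

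\begin{lemma}\label{lem:forms}
Let $W\to L$ be a vector bundle. Let $\Gamma_\tau\subset W\oplus W^*$, $0\le\tau\le1$, be a smooth homotopy of Lagrangian subbundles that is stationary over $r\le r_0$. If $\Gamma_0$ has a generating form $q$, then $\Gamma_1$ has a generating form that equals $q+Q$ over $r\le r_0$, for a constant nondegenerate form $Q$.
\end{lemma}

\begin{proof}
Write $\Gamma_\tau=U_\tau\Gamma_0$, with $U_\tau$ unitary and equal to the identity for $\tau=0$ and over $r\le r_0$. For instance, solve $\dot U=[\dot P,P]U$, where $P_\tau$ is the orthogonal projection onto $\Gamma_\tau$. After subdividing $[0,1]$ we may assume that $U_1$ is close to the identity. Since its graph is Lagrangian,
$$U_1(e+\partial_pS,\,p)=(e,\,p+\partial_eS)$$
for a small quadratic form $S(e,p)$ on $W\oplus W^*$ that vanishes over $r\le r_0$. Consider
$$q(e+y,u)-p(y)+S(e,p),$$
with new fiber variables $(y,p)\in W\oplus W^*$. Its critical equations are $y=\partial_pS$, $p=\partial_eq(e+y,u)$ and $\partial_uq(e+y,u)=0$. The solutions correspond bijectively to the points $(e+y,u)$ of $\ker\partial_uq$, and they generate $(e,p+\partial_eS)=U_1(e+y,p)$. By a count of dimensions, this is a generating form for $\Gamma_1$.

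The substitution $p=p'+\partial_eq(e+y/2,u)$ turns it into $q(e,u)-p'(y)$ wherever $S=0$. Finally, choose $W'$ with $W\oplus W'$ trivial, and add minus the duality pairing on $W'\oplus W'^*$. The new variables then lie in a trivial bundle, on which the pairing is constant.
\end{proof}

\begin{proposition}\label{prop:germ}
Assume (2). Then there are a stabilization $\overline f_-$ and a function $g$ on $B\times\bR^k$ such that $g-\overline f_-$ has compact support in $\{r>1\}$ and $\Sigma_g=\Sigma\sqcup\Sigma'$. Here $\Sigma$ is closed, is cut out transversely and generates $L$, while $\Sigma'$ is a compact subset of $\{r>1\}$.
\end{proposition}

\begin{proof}
We keep the names $f_-$, $q$ and $k$ for the family, its Hessian form and its fiber dimension after each stabilization.

\emph{Step 1: the Hessian.} By (2), after stabilizing, there is a homotopy $\gamma_\tau$ over $L$ from $E\oplus\bR^k$ to $TL\oplus i\bR^k$ that is given by Definition \ref{def:null} over $r\le2$. Let $\chi(r)\in[0,1]$ equal $1$ near $\{r\le5/3\}$ and $0$ near $\{r\ge2\}$. The subbundles $\gamma_\chi$ and $\gamma_{2-\chi}$ are smooth, and they are homotopic relative to $\{\chi=1\}$. The first is the graph of the fiberwise differential of $\chi q$. Lemma \ref{lem:forms}, with $W=E\oplus\bR^k$, therefore gives a generating form $q_1$ for the second.

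On $\gamma_{2-\chi}$ the coordinate $\zeta$ is onto, and its kernel projects onto $TL$. Hence $q_1$ is a generating form for $TL$ once we count $\bR^k$ among the fiber variables. After stabilizing $f_-$ we have $q_1=q$ over $r\le5/3$.

\emph{Step 2: the critical locus.} The identification of $TL$ with $\ker\partial_uq_1$ is an injective bundle map $(d\pi,\beta)\colon TL\to E\oplus\bR^k$. Choose $\psi\colon L\to\bR^k$ such that $(\pi,\psi)$ is the inverse of $j_{f_-}|_{\Sigma_{f_-}}$ over $r\le5/3$. There $\beta=d\psi$. Choose $\psi'\colon L\to\bR^m$ that vanishes over $r\le4/3$ and is an injective immersion over $r>4/3$. Then $(\pi,\psi,\psi')$ is a proper embedding, and we call its image $\Sigma$.

Left inverses of $(d\pi,\beta)$ and of $d\psi'$ give bundle maps $\alpha$ and $\delta$, zero over $r\le4/3$, with
$$\alpha\circ(d\pi,\beta)=d\psi',\qquad \delta\circ d\psi'=\beta-d\psi.$$
The form
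$$q_2(e,u,u')=q_1(e,u+\delta u')+|u'-\alpha(e,u+\delta u')|^2$$
is $q_1+|u'|^2$ in other fiber coordinates, so it generates $TL$. The critical vector that generates $X\in TL$ is now $(d\pi,d\psi,d\psi')X$. Stabilize $f_-$ by $|u'|^2$. Over $r\le4/3$ we then have $\Sigma=\Sigma_{f_-}$ and $q_2=q$.

\emph{Step 3: the function.} Write $(\pi,p,z)$ for the inclusion $L\to J^1B$. As $dz=p\circ d\pi$, there is a function $g_0$ near $\Sigma$ with $g_0=z$ and $dg_0=(p,0)$ along $\Sigma$. At a vector $X\in T\Sigma$, both of the quadratic forms $q_2$ and $\frac12\nabla^2g_0$ have differential $(\nabla_Xp,0)$. So their difference descends to the normal bundle of $\Sigma$. Adding it to $g_0$ in a tubular neighborhood, we get a function $g_1$ with the same $1$-jet along $\Sigma$ and with $\frac12\nabla^2g_1=q_2$.

Over $r\le4/3$, the functions $g_1$ and $f_-$ have the same $2$-jet along $\Sigma$. Put $g=f_-+\chi_1(g_1-f_-)$, where $\chi_1$ equals $1$ near $\Sigma\cap\{r\ge4/3\}$ and has compact support in the part of the tubular neighborhood over $r>1$. Then $g$ has the $2$-jet of $g_1$ along $\Sigma$. Hence $\partial_ug$ vanishes transversely along $\Sigma$, and $\Sigma$ is open in $\Sigma_g$ and generates $L$. The rest of $\Sigma_g$ is closed, lies over $1<r\le9$, and is contained in $\supp\chi_1\cup\Sigma_{f_-}$. So it is compact.
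\end{proof}

\subsection{Generating families linear at infinity}
The following lemma is standard; compare \cite[Lemma 3.8]{ST} and \cite[Lemma 3.4]{ACGK}. We use it only to put the final family in linear form.

\begin{lemma}\label{lem:linear}
Let $f=A_b(u)+P(b,v)+h(b,u,v)$, where $A_b$ is a nonzero linear form. Suppose that, locally uniformly in $b$, the function $h$ vanishes for large $|u|$, both $h$ and $\partial_vh$ are bounded, and $|\partial_vP|\to\infty$ as $|v|\to\infty$. Then a fiberwise isotopy, equal to the identity near $\Sigma_f$, makes $f$ linear at infinity.
\end{lemma}

\begin{proof}
Let $\chi(v)$ have compact support and equal $1$ for $|v|\le1$. Put
$$f_\tau=A+P+\big(1-\tau+\tau\chi(v/R)\big)h.$$
Choose a smooth function $R=R(b)\ge1$ so large that $|\partial_vf_\tau|\ge1$ for $|v|\ge R$ and $0\le\tau\le1$. The vector field $-(\partial_\tau f_\tau)\nabla_vf_\tau/|\nabla_vf_\tau|^2$, taken to be zero for $|v|\le R$, is bounded on each fiber. Its flow carries $f$ to $f_1$.

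Now $f_1=A+P$ outside a set $N\supset\Sigma_f$ that is proper over the base. The time-one map of the vector field $-P\,\nabla_uA/|\nabla_uA|^2$ is a shear that pulls $A+P$ back to $A$. Cut this field off so that it vanishes near $N$ and is unchanged outside a larger proper set. Its time-one map is still that shear outside a proper set, so it makes $f_1$ linear at infinity.
\end{proof}

\subsection{Doubling away from the negative end}
We have no control on what $\Sigma'$ generates. We now trade it for sheets whose position is known. Let $\rho_0=\max_L|\rho|$, and define the \emph{corridor}
$$\Omega=\{r\le0\}\ \cup\ \{\rho\ge\rho_0\}\ \cup\ \{\rho\ge0,\ r\notin(2,3)\}\ \cup\ \bigcup_{c\ge0}T_{-c\phi}(L)\ \subset\ J^1B.$$
It contains $L$. It is closed, because $L$ is proper over $B$ and $\phi>0$.

\begin{proposition}\label{prop:double}
Let $f_-$ be Palais--Smale and assume (2). Then there is a Palais--Smale generating family that equals a stabilization of $f_-$ over $r\le0$ and generates $L\sqcup J$, where $J$ is a compact immersed Legendrian disjoint from $\Omega$.
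\end{proposition}

\begin{proof}
Take $g$ from Proposition \ref{prop:germ}, and choose three smooth functions:
\begin{itemize}
\item $\mu(b,u)\in[0,1]$, with compact support in $\{r>1\}\setminus\Sigma$, equal to $1$ near $\Sigma'$;
\item $\kappa(r)$, zero for $r\le0$, with $\kappa'>0$ for $r>0$ and $\kappa=\sqrt{\phi(1)/\phi}$ for $r\ge1$;
\item $\theta(v)$, nondecreasing, equal to $v$ for $|v|\le1$ and locally constant for $|v|\ge2$.
\end{itemize}
Such a $\kappa$ exists because $\phi'<0$. For a large constant $K$, put
\begin{equation}\label{eq:double}
g_K(b,u,v)=g(b,u)+v^2-K\kappa(r)\,\theta(v)^3-K^{-1}\mu(b,u)\,\theta(v).
\end{equation}
This function is Palais--Smale, and it equals $\overline f_-+v^2$ over $r\le0$.

The derivative $\partial_ug$ has no zero on the compact set $\supp d\mu$. For large $K$ the same holds for $\partial_ug_K=\partial_ug-K^{-1}\theta\,\partial_u\mu$. So at a fiberwise critical point of $g_K$, either $(b,u)\in\Sigma$ and $\mu\equiv0$ nearby, or $(b,u)\in\Sigma'$ and $\mu\equiv1$ nearby. The remaining critical equation and the coordinate $\rho$ of the generated point are
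$$2v=(3K\kappa\theta^2+K^{-1}\mu)\,\theta',\qquad \rho=\partial_rg-K\kappa'\theta^3.$$
In particular $0\le v\le2$. The solutions with $v=0$ form $\Sigma\times\{0\}$. This set is cut out transversely, is open in $\Sigma_{g_K}$, and generates $L$. The solutions with $v>0$ therefore form a compact set $Z$, which lies over $r>0$. We claim that $j_{g_K}(Z)$ misses $\Omega$.
\begin{enumerate}
\item[(a)] Suppose $r\le1$. Then $\partial_rg=0$, so $\rho<0$. But $\rho\ge0$ on $\Omega\cap\{0<r\le1\}$.
\item[(b)] Suppose $r\ge1$ and $v\ge1$. Then $\rho\le\max_{\Sigma_g}\partial_rg-K\min_{[1,9]}\kappa'<-\rho_0$ for large $K$. But $\rho\ge-\rho_0$ on $\Omega\cap\{r>0\}$.
\item[(c)] Suppose $r\ge1$ and $v<1$. Then $3K\kappa v^2-2v+K^{-1}\mu=0$, whose discriminant is $4-12\kappa\mu$. As $\kappa\ge1$, this excludes $\mu=1$. So $(b,u)\in\Sigma$ and $v=2/(3K\kappa)$, and the critical value is
$$g+\frac{4}{27K^2\kappa^2}=g+\epsilon\phi,\qquad \epsilon=\frac{4}{27K^2\phi(1)}>0.$$
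The generated point thus lies on $T_{\epsilon\phi}(L)$. Since $\phi'<0$, it has $\rho<\rho_0$, and it has $\rho<0$ if $r\notin(2,3)$. By \eqref{eq:emb} it lies on no $T_{-c\phi}(L)$ with $c\ge0$.
\end{enumerate}
This proves the claim.

It remains to achieve transversality along $Z$. Let $\chi$ equal $1$ near $Z$ and have compact support in the complement of $j_{g_K}^{-1}(\Omega)$. Let $\ell$ be a regular value of $\partial_{(u,v)}g_K$, viewed as a linear form in $(u,v)$. If $\ell$ is small enough, then the critical points of $g_K-\chi\ell$ in $\supp\chi$ lie in the interior of $\{\chi=1\}$ and generate points outside $\Omega$. This is the required family.
\end{proof}

\subsection{Homotopy lifting and restriction}
We use the homotopy lifting property in the following form.

\begin{theorem}[Chaperon \cite{Chaperon}, Chekanov \cite{Chekanov}; see also \cite{EG} and Appendix \ref{app}]\label{thm:lift}
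Let $f$ be a Palais--Smale generating family for a Legendrian immersion $\iota$ into $J^1N$. Let $\Theta$ be the time-one map of a compactly supported contact isotopy of $J^1N$. Then $\Theta\circ\iota$ has a generating family $f+Q+\eta$, where $f+Q$ is a stabilization of $f$ and $\eta$ has compact support.
\end{theorem}

The isotopy we need first lowers $L$ and then slides it along the corridor. Let $\widehat\phi(r)$ have compact support in $(-\infty,8)$, equal $\phi$ on $[0,7]$, and be nonincreasing for $r\ge7$. Let $\sigma_\tau$ be the flow of a vector field that has compact support in $(-\infty,8)$ and equals $-\partial_r$ on $[-4,7]$. It acts on $J^1B$ by $(r,\rho)\mapsto(\sigma_\tau(r),\rho/\sigma_\tau'(r))$.

\begin{lemma}\label{lem:slide}
There are a constant $C$ and a contact isotopy with compact support in $\{r<9\}$ whose time-one map $\Theta$ fixes $J$ and satisfies $\Theta(L)=\sigma_4T_{-C\widehat\phi}(L)$.
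\end{lemma}

\begin{proof}
For $c\ge0$ we have $T_{-c\widehat\phi}(L)\subset\Omega$. This is immediate over $r\le7$, and over $r\ge7$ it holds because $\rho=-c\widehat\phi'\ge0$. Since $\phi'<0$, we can choose $C$ so that $\rho\ge\rho_0$ on the part of $L'=T_{-C\widehat\phi}(L)$ over $[0,7]$.

Next, $\sigma_\tau(L')\subset\Omega$ for $0\le\tau\le4$. Indeed, points over $r\le0$ stay over $r\le0$. Points over $[0,7]$ are translated, so they keep $\rho\ge\rho_0$. Points over $r\ge7$ stay over $r\ge3$ and keep $\rho\ge0$.

The Hamiltonians of these two contact isotopies are supported over a compact interval of values of $r$, contained in $(-\infty,8)$. Over this interval, $L$ sweeps out a compact subset of $\Omega$. Multiply the Hamiltonians by a function that equals $1$ near this subset and has compact support in $\{r<9\}\setminus J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PS}]
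Apply Theorem \ref{thm:lift}, over the interior of $B$, to the family of Proposition \ref{prop:double} and to $\Theta$. We get a generating family $g'$ for $\Theta(L)\sqcup J$. Over $r<0$ there is no point of $J$, and $g'=\overline f_-+\eta$ for a stabilization $\overline f_-$ and a compactly supported function $\eta$. Since $\sigma_4$ maps $(-\infty,4)$ onto $(-\infty,0)$, the function
\begin{equation}\label{eq:final}
\widetilde g(x,r,u)=\overline f_-(x,u)+\eta(x,\sigma_4(r),u)+C\widehat\phi(r)
\end{equation}
generates exactly $L$ over $r<4$. It equals $\overline f_-$ over $r\le r_0$, for some $r_0<0$. Apply Lemma \ref{lem:freeze} with a function $\nu$ that equals $r_0$ near $-\infty$ and is constant near $+\infty$. Then \eqref{eq:subst} gives the required family $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (1) holds, the extension determines a null homotopy of $G$ on $L$. It restricts to the null homotopy of a stabilization of $f_-$, so (2) holds.

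Conversely, assume (2), and let $f_-=A_x(u)$ at infinity. Write $\overline f_-=f_-(x,u)+Q(v)$ in \eqref{eq:final}. Lemma \ref{lem:linear} applies to $\widetilde g$, with $P=Q+C\widehat\phi$ and $h=f_--A+\eta\circ\sigma_4$. It yields a family linear at infinity that generates $L$ over $r<4$, and whose slice at $r_0$ is a stabilization of $f_-$. Apply Lemma \ref{lem:freeze} with the same $\nu$, and then \eqref{eq:subst}. This proves (1). The slice at the final value of $\nu$ is a generating family linear at infinity for $\Lambda_+$.
\end{proof}

\begin{remark}
For Theorem \ref{thm:main} it is enough to know Theorem \ref{thm:lift} for families linear at infinity, which is the form quoted in \cite{Li}. Indeed, if $f_-$ is linear at infinity, then Lemma \ref{lem:linear} applies to the family of Proposition \ref{prop:double}, and the conclusion of Theorem \ref{thm:lift} is invariant under fiberwise diffeomorphisms.
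\end{remark}

\appendix
\section{The Homotopy Lifting Property}\label{app}

Conventions at infinity vary in the literature, so we check Theorem \ref{thm:lift} in the stated form. The argument is the classical one \cite{Chaperon,Chekanov}, and is the nonlinear version of Lemma \ref{lem:forms}.

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Since $f+Q+\eta$ is again Palais--Smale, we may subdivide the isotopy and assume that $\Theta$ is $C^2$-close to the identity. Fix a complete metric on $N$. Write $\Theta(b_0,p_0,z_0)=(b,p_1,z_1)$, so that
$$dz_1-p_1\,db=\lambda\,(dz_0-p_0\,db_0)$$
for a function $\lambda$ with $|\lambda-1|\le1/2$. Write $b_0=\exp_b(y_0)$ with $y_0$ small, in particular $|y_0|<1$. Put $p=\lambda\,p_0\circ d_{y_0}\exp_b\in T_b^*N$. The map $(b_0,p_0,z_0)\mapsto(b,p,z_0)$ is compactly supported and $C^1$-close to the identity, so it is a diffeomorphism of $J^1N$. Hence $S(b,p,z_0)=z_1-z_0+p(y_0)$ is a well defined function with compact support. In local coordinates the contact condition becomes
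$$dS=(\lambda-1)\,dz_0+y_0\,dp+(p_1-\lambda\,p_0\circ\partial_b\exp)\,db.$$

With new fiber variables $(y,p)\in T_bN\oplus T_b^*N$, define
$$f'(b,u,y,p)=f(b',u)-p(y)+S\big(b,p,f(b',u)\big),\qquad b'=\exp_b(y).$$
Let $(b_0,p_0,z_0)$ be the point that corresponds to $(b,p,f(b',u))$. By the formula for $dS$,
$$\partial_pf'=y_0-y,\qquad \partial_yf'=\lambda\,\partial_bf(b',u)\circ d_y\exp_b-p,\qquad \partial_uf'=\lambda\,\partial_uf(b',u).$$
Near their common zeros we may use $(b',u,b_0,p_0)$ as coordinates. Up to an invertible matrix, the three derivatives are then $b_0-b'$, $\partial_bf(b',u)-p_0$ and $\partial_uf(b',u)$. So they vanish transversely, along a copy of $\Sigma_f$. There $f'=z_1$ and $\partial_bf'=p_1$. Thus $f'$ generates $\Theta\circ\iota$.

Now multiply the term $S$ by compactly supported functions $\chi_1(|y|)$ and $\chi_2(u)$ with values in $[0,1]$. Take $\chi_1=1$ on $[0,1]$. Choose $c>0$ and a ball outside which $|\partial_uf|\ge c$, over all points within distance $1$ of the projection of $\supp S$ to $N$. Take $\chi_2=1$ near this ball, with $|S\,d\chi_2|<c/2$. The equation $\partial_pf'=0$ still forces $|y|<1$. The equation
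$$\partial_uf'=(1+\chi_2\,\partial_zS)\,\partial_uf+S\,d\chi_2=0$$
then forces $u$ into the ball whenever $b$ lies in the projection of $\supp S$. So the critical locus, and the function near it, are unchanged.

Finally, write $f(\exp_by,u)=f(b,u)+\Xi(y)$ with $\Xi=\Xi(b,u,y)\in T_b^*N$ smooth, and substitute $p=p'+\Xi$. This gives $f'=f(b,u)-p'(y)+\eta$ with $\eta$ compactly supported. As in Lemma \ref{lem:forms}, add minus the duality pairing on $W'\oplus W'^*$, where $TN\oplus W'$ is trivial. Multiply $\eta$ by a compactly supported cut-off in these last variables that equals $1$ on the unit ball and satisfies $|\eta\,d\chi|<1$. The pairing has gradient of norm at least $1$ outside that ball, so no critical points are created. The result has the form $f+Q+\eta$.
\end{proof}

\end{document}
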